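# Lopes's uniqueness theorem from the binomial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes proved that the attractive–repulsive energy with kernel $|x|^q/q-|x|^p/p$, where $-n<p<0$ and $2\le q\le4$, has a unique minimizer up to translation. We give a one-page proof. A single binomial expansion writes each part of the energy as a series of squares. Only one coefficient is negative, and a dilation removes its term. The proof uses no Fourier transform, no integral representation of the kernel, and no previously known positive definiteness result.

## 1. The theorem and earlier proofs

Fix $n\ge1$, $m,M>0$, $-n<p<0$ and $q>0$. For real functions $h$ on $\mathbb R^n$, put
$$
I_s(h)=\iint|x-y|^s\,h(x)h(y)\,dx\,dy,\qquad E(h)=\frac{I_q(h)}{q}+\frac{I_p(h)}{|p|}.
$$
Choksi, Fetecau and Topaloglu [3] proved that $E$ attains its minimum on
$$
\mathcal A=\Big\{u\in L^1(\mathbb R^n):\ 0\le u\le M,\ \int u=m\Big\}.
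$$

**Theorem** (Lopes [8, Theorem 1.1]). *Let $-n<p<0$ and $2\le q\le 4$. The minimizer of $E$ on $\mathcal A$ is unique up to translation, and it is radially symmetric about its center of mass.*

The difficulty lies in two inequalities. Let $X$ be the vector space of real $h\in L^\infty(\mathbb R^n)$ with $\int(1+|x|)^q|h|<\infty$. For $h\in X$, they read
$$
I_p(h)>0\quad\text{if } h\ne0, \tag{R}
$$
$$
I_q(h)\ge0\quad\text{if } \int h=0 \text{ and } \int xh=0. \tag{A}
$$

### Known proofs

The proofs I know follow one of two routes.

**Fourier analysis.** Lopes quotes (R) and proves (A) from the distributional Fourier transform of $|x|^q$. He needs the sign of a quotient of Gamma functions, two approximation arguments, and separate computations for $q=2$ and $q=4$. Extensions to measures appear in [1, 2, 4, 12], and Shu [12] also obtains uniqueness among probability measures for $q$ slightly outside $[2,4]$.

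For $2<q<4$, one can shorten this route with the formula (see [5])
$$
|x|^q=c\int_{\mathbb R^n}\Big(\cos(x\cdot\xi)-1+\tfrac12(x\cdot\xi)^2\Big)|\xi|^{-n-q}\,d\xi,\qquad c>0.
$$
The Fourier integral for $|x|^p$ does not converge absolutely, so (R) still needs its own proof.

**Gaussian mixtures.** The shortest complete route I know is older than the theorem. It is due to Micchelli [10] and, for integrals, to Mattner [9]; see also Guella [6]. One first proves that Gaussian kernels are strictly positive definite. One then inserts the two representations
$$
|x|^p=c\int_0^\infty e^{-t|x|^2}\frac{dt}{t^{1+p/2}},\qquad
|x|^q=c'\int_0^\infty\big(e^{-t|x|^2}-1+t|x|^2\big)\frac{dt}{t^{1+q/2}},
$$
with $c,c'>0$, and exchanges the integrals. The second integral diverges at $q=2$ and at $q=4$, so both endpoints are treated separately.

### What is new

The statements above are known, and the contribution here is the proof. Both (R) and (A) are deduced from one identity, formula (2) below. This is simpler in three concrete ways.

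- The Gaussian route expands each kernel twice, first into Gaussians and then into squares. We pass to squares directly, so the Gaussian lemma and both integral representations disappear.
- The same formula handles attraction and repulsion, and it remains valid at $q=2$ and $q=4$. The range $[2,4]$ can be read off from the signs of the binomial coefficients.
- Beyond basic integration theory, the only tools are the binomial series, Taylor's theorem and the Stone–Weierstrass theorem.

Two classical ideas enter. Power series in an inner product with nonnegative coefficients are positive definite on spheres (Schoenberg [11]). Stereographic projection carries power kernels between $\mathbb R^n$ and the sphere (as in Lieb [7]). Their combination for negative exponents may well be familiar to experts. The step I have not found in the literature is that the same expansion proves (A), because its only negative term disappears under dilation.

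## 2. The proof

For $h\in X$ and $-n<s\le q$, the integral $I_s(h)$ converges absolutely. On $|x-y|\le1$ this holds because $h\in L^1\cap L^\infty$ and $|x|^s$ is locally integrable. Elsewhere, $|x-y|^s\le(1+|x|)^q(1+|y|)^q$.

### Step 1. A series of squares

Put
$$
w(x)=1+|x|^2,\qquad \sigma(x)=\frac{(1,\ \sqrt2\,x,\ |x|^2)}{w(x)}\in\mathbb R^{n+2}.
$$
Then $|\sigma|=1$. (Up to a similarity, $\sigma$ is inverse stereographic projection.) With $t=\sigma(x)\cdot\sigma(y)$, we have
$$
|x-y|^2=w(x)w(y)-\big(1+2x\cdot y+|x|^2|y|^2\big)=w(x)w(y)(1-t). \tag{1}
$$
The subtracted expression is at least $(1-|x||y|)^2$, so $0\le t<1$ for $x\ne y$. Hence
$$
(1-t)^{s/2}=\sum_{k\ge0}c_k(s)\,t^k,\qquad c_k(s)=\frac1{k!}\prod_{j=0}^{k-1}\Big(j-\frac s2\Big).
$$
The signs of the coefficients are as follows.

- If $s<0$, every $c_k(s)$ is positive.
- If $2\le s\le4$, the only negative coefficient is $c_1(s)=-s/2$. Indeed, the factors with $j=0,1$ are $\le0$, and all the others are $\ge0$.

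Let $\sigma^{\otimes k}$ be the vector of all products $\sigma_{i_1}\cdots\sigma_{i_k}$, with $\sigma^{\otimes0}=1$. Then $t^k=\sigma^{\otimes k}(x)\cdot\sigma^{\otimes k}(y)$. Raise (1) to the power $s/2$ and integrate against $h(x)h(y)$. For $h\in X$, and for $s=p$ or $2\le s\le q$, this gives
$$
\boxed{\ I_s(h)=\sum_{k\ge0}c_k(s)\,\Big|\int w^{s/2}\,\sigma^{\otimes k}\,h\,dx\Big|^2.\ } \tag{2}
$$
To justify termwise integration, note that the signs above give $\sum_k|c_k(s)|t^k\le(1-t)^{s/2}+|s|$. The partial sums are therefore dominated by the integrable function
$$
\big(|x-y|^s+|s|\,w(x)^{s/2}w(y)^{s/2}\big)\,|h(x)h(y)|.
$$

### Step 2. Proof of (R)

By (2), $I_p(h)\ge0$. If equality holds, the integrable function $w^{p/2}h$ is orthogonal to every polynomial in the coordinates of $\sigma$.

The coordinates $1/w$ and $\sqrt2\,x_i/w$ tend to zero at infinity and separate points, and $1/w$ has no zero. By Stone–Weierstrass, they generate a dense subalgebra of $C_0(\mathbb R^n)$. Hence $h=0$.

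### Step 3. Proof of (A)

Let $2\le s\le q$, $0<\varepsilon\le1$ and $V=w^{s/2}\sigma$. Apply (2) to $\varepsilon^{-n}h(x/\varepsilon)$ and drop the nonnegative terms $k\neq1$:
$$
\varepsilon^sI_s(h)\ \ge\ -\frac s2\,\Big|\int V(\varepsilon x)\,h(x)\,dx\Big|^2. \tag{3}
$$
Taylor's theorem for $|x|\le1$, and the equality $|V|=w^{s/2}$ for $|x|\ge1$, give
$$
|V(x)-V(0)-DV(0)x|\le C\big(|x|^2+|x|^s\big)\qquad(x\in\mathbb R^n).
$$
Since $h$ is orthogonal to affine functions and $s\ge2$, the integral in (3) is $O(\varepsilon^2)$. Thus
$$
I_s(h)\ge-C'\varepsilon^{4-s},
$$
with $C'$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $I_s(h)\ge0$ whenever $s<4$.

If $q<4$, take $s=q$. If $q=4$, let $s\uparrow4$, using dominated convergence and $|x-y|^s\le1+|x-y|^4$.

### Step 4. Uniqueness and symmetry

We finish with the usual convexity argument, as in [3, 8]. A minimizer $u$ has finite energy, because $\mathcal A\cap X$ contains $M\mathbf 1_B$ for a ball $B$ of volume $m/M$. Hence $\int|x-y|^qu(x)\,dx<\infty$ for some $y$, and so $u\in X$. In particular, $u$ has a center of mass.

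Let $u$ and $v$ be minimizers, translated so that $\int xu=\int xv=0$. If $u\ne v$, then (R) and (A) give $E(u-v)>0$. Since $E$ is a quadratic form on $X$,
$$
E\Big(\frac{u+v}2\Big)=\frac{E(u)+E(v)}2-\frac{E(u-v)}4<\min_{\mathcal A}E.
$$
This is impossible, because $(u+v)/2\in\mathcal A$. So $u=v$.

For every $R\in O(n)$, the function $u\circ R$ is again a minimizer with center of mass $0$. Hence $u\circ R=u$ almost everywhere. Thus $u$ agrees almost everywhere with its average over $O(n)$, which is radial. $\qquad\blacksquare$

## 3. A remark on measures

Lopes asked whether his technique extends to minimizers among all probability measures. Uniqueness in that class is now known; see [2, 12]. The proof above gives it without mollification.

Set $|0|^p=+\infty$. Steps 1–3 apply unchanged to any finite signed measure $h$ with finite $q$-th moment and $I_p(|h|)<\infty$. The last condition makes the diagonal a null set for $|h|\otimes|h|$. In Step 3, dilation means push-forward under $x\mapsto\varepsilon x$.

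For Step 4, it remains to check that two minimizing measures $\mu,\nu$ have finite mutual $p$-energy. Put $T_k(\mu)=\int w^{p/2}\sigma^{\otimes k}\,d\mu$. For $s=p$, the binomial series has nonnegative terms, and it also holds at $t=1$, where both sides are infinite. Monotone convergence gives
$$
\iint|x-y|^p\,d\mu(x)\,d\nu(y)=\sum_{k\ge0}c_k(p)\,T_k(\mu)\cdot T_k(\nu)\le\frac{I_p(\mu)+I_p(\nu)}2<\infty.
$$
So, for $-n<p<0$ and $2\le q\le4$, a minimizing probability measure is unique up to translation and is invariant under orthogonal maps about its center of mass.

## References

1. J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann, *Reverse Hardy–Littlewood–Sobolev inequalities*, J. Math. Pures Appl. 132 (2019), 133–165.
2. J. A. Carrillo and R. Shu, *From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials*, arXiv:2107.05079.
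3. R. Choksi, R. C. Fetecau and I. Topaloglu, *On minimizers of interaction functionals with competing attractive and repulsive potentials*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 1283–1305.
4. C. Davies, T. Lim and R. J. McCann, *Classifying minimum energy states for interacting particles: spherical shells*, arXiv:2107.11718.
5. J. Dueck, D. Edelmann and D. Richards, *A generalization of an integral arising in the theory of distance correlation*, arXiv:1411.1312.
6. J. C. Guella, *Generalization of the energy distance by Bernstein functions*, arXiv:2102.00633.
7. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
8. O. Lopes, *Uniqueness and radial symmetry of minimizers for a nonlocal variational problem*, Commun. Pure Appl. Anal. 18 (2019), 2265–2282; arXiv:1706.04070.
9. L. Mattner, *Strict definiteness of integrals via complete monotonicity of derivatives*, Trans. Amer. Math. Soc. 349 (1997), 3321–3342.
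10. C. A. Micchelli, *Interpolation of scattered data: distance matrices and conditionally positive definite functions*, Constr. Approx. 2 (1986), 11–22.
11. I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. 9 (1942), 96–108.
12. R. Shu, *Extended convexity and uniqueness of minimizers for interaction energies*, arXiv:2503.09948.
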